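\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\title{Hodge modules and locally Kähler morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the proper locally Kähler morphisms along which the decomposition theorem for polarizable Hodge modules holds. The theorems of Villadsen and Mochizuki ask for a class on the total space that is Kähler on every fibre. We show that it is necessary and sufficient to have a class that is Kähler on a single smooth fibre, or equivalently, a smooth fibre that has a monodromy-invariant Kähler class and is not homologous to zero. The main tool is a height inequality for holomorphic discs, which spreads the positivity of a transcendental class from one fibre to the total space.
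\end{abstract}

\maketitle

\section{Introduction}

Let \(f\colon X\to Y\) be a proper morphism of complex manifolds, and let \(M\) be a polarizable complex Hodge module of weight \(w\) on \(X\), with underlying perverse sheaf \(K\). We say that \emph{the decomposition theorem holds for \(M\) along \(f\)} if
\begin{enumerate}
\item[(a)] the direct image \(f_*M\) is strict,
\item[(b)] each cohomology module \(f_*^kM\) is a Hodge module of weight \(w+k\) that admits a polarization on all of \(Y\), and
\item[(c)] \(\mathbf{R}f_*K\simeq\bigoplus_k{}^p\mathscr{H}^k\mathbf{R}f_*K[-k]\).
\end{enumerate}
Saito \cite{Sai} proved this for projective \(f\). When \(f\) has a relative Kähler class, it was proved by Villadsen \cite[Theorem 1.1]{Vil} for modules admitting an integral structure, and by Mochizuki \cite{Moc} in general.

The existence of a relative Kähler class combines two requirements. The first is that \(f\) be \emph{locally Kähler}: each point of \(Y\) has a neighbourhood whose preimage is Kähler. The second is that the local Kähler classes can be taken from a single class on \(X\). The first gives (a), but it gives (b) and (c) only locally on \(Y\); a Hopf surface over \(\mathbb{P}^1\) violates (c). In this paper we replace the second requirement by the weakest possible one.

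For connected \(X\), let \(X\xrightarrow{p}Z\to Y\) be the Stein factorization, and let \(Z^0\subset Z_{\mathrm{reg}}\) be the dense Zariski open subset over which \(p\) is a submersion. A \emph{regular fibre} is a fibre \(F\) of \(p\) over \(Z^0\). We write \(n=\dim F\), and monodromy refers to the action of \(\pi_1(Z^0)\).

\begin{theorem}\label{thm:main}
Let \(f\colon X\to Y\) be a proper locally Kähler morphism of complex manifolds, with \(X\) connected. The following are equivalent.
\begin{enumerate}
\item Some class in \(H^2(X,\R)\) restricts to a Kähler class on some regular fibre.
\item Some regular fibre \(F\) has a monodromy-invariant Kähler class, and \([F]\ne0\) in \(H_{2n}(X,\R)\).
\item The decomposition theorem holds along \(f\) for every polarizable Hodge module on \(X\).
\item The decomposition theorem holds along \(f\) for the constant Hodge module.
\item For every relatively compact open \(Y_1\subset Y\), there are a projective modification \(\mu\colon X'\to f^{-1}(Y_1)\) and a factorization of \(f\circ\mu\) into morphisms of manifolds \(X'\xrightarrow{g}Z'\xrightarrow{\nu}Y_1\), such that \(g\) has a relative Kähler class and \(\nu\) is projective.
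\end{enumerate}
When they hold, \(f_*^{-k}M\cong f_*^kM(k)\) for every polarizable \(M\) and every \(k\).
\end{theorem}

The class in (1) need not be positive, or even of type \((1,1)\), on any other fibre. The modules in (3) have arbitrary support, which may lie entirely in singular fibres. The conditions do not imply that \(f\) has a relative Kähler class (Example \ref{ex:hironaka}).

For a class that has type \((1,1)\) locally over \(Y\), we can say more precisely how to recover a Lefschetz operator. The terminology is explained in Section \ref{sec:kahler}.

\begin{theorem}\label{thm:class}
Let \(f\) be as in Theorem \ref{thm:main}. Suppose \(l\in H^2(X,\R)\) is locally of type \((1,1)\) and is Kähler over one point of \(f(X)\). Then the points over which \(l\) is not Kähler form a nowhere dense analytic subset \(\Sigma\subset f(X)\). Over any relatively compact open subset of \(Y\), there are a composition \(\mu\) of blowups with smooth centres over \(\Sigma\), and an \(\R\)-divisor \(D\) lying over \(\Sigma\), such that \(\mu^*l-[D]\) is a relative Kähler class for \(f\circ\mu\).
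\end{theorem}

Hence the relative hard Lefschetz theorem and the polarization formula of \cite[Theorem 1.1]{Vil} hold for \(l\) outside \(\Sigma\), and for \(\mu^*l-[D]\) everywhere. The setting of \cite{Vil} is the case \(\Sigma=\emptyset\).

\begin{corollary}\label{cor:chern}
Let \(f\) be as in Theorem \ref{thm:main}. If a regular fibre \(F\) has a non-zero Chern number, and the monodromy group on \(H^2(F,\R)\) is finite, then the decomposition theorem holds along \(f\) for every polarizable Hodge module.
\end{corollary}

One would like to remove the local hypothesis as well. Theorem \ref{thm:main} then becomes false (Example \ref{ex:twistor}). It may still be true that (3) holds for an arbitrary proper \(f\) as soon as one class on \(X\) is Kähler on all fibres over a non-empty open subset of \(Z^0\). We have not been able to prove or disprove this. For smooth \(f\) it is close to the questions on limits of Kähler manifolds studied in \cite{LiM,LS}.

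\subsection{Outline of the proof}

The hard implication is from (2) to (5), and it rests on Theorem \ref{thm:class}. If \(l\) is the Chern class of a line bundle, Grauert's coherence theorem extends sections from a general fibre, and their base ideal says what to blow up. A transcendental class has no sections, so both steps need substitutes.

For the first, we work over a Stein base and show that a Kähler form \(\alpha\) which dominates a semipositive form \(\beta\) near one regular fibre dominates \(\beta/(2n+4)\) everywhere, up to \(dd^c\) of a singular potential (Proposition \ref{prop:disc}). By Poletsky's disc formula, this is an inequality between two heights of a holomorphic disc in \(X\). We pull the family back to the disc, blow up the tautological section, and solve a homogeneous Monge--Ampère equation. Since the constant depends only on \(n\), we can move from a local Kähler class to \(l\) in finitely many steps. A gluing argument then removes the singularities that do not lie over \(\Sigma\).

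For the second, the local ideals so obtained need not agree on overlaps. We replace them by maximal ones, which are canonical, and use the relative Douady space to see that these are coherent. Finally, an averaging argument and a version of Blanchard's spectral sequence argument with singular fibres produce, from (2), a class to which Theorem \ref{thm:class} applies.

\subsection{Related work}

We use the direct image theorem of \cite{Vil,Moc} and do not reprove it. Mochizuki treats regular twistor \(\mathscr D\)-modules, so he enlarges the class of coefficients, whereas we weaken the hypothesis on the morphism.

Criteria resembling (2) for the total space of a submersion to be Kähler are due to Blanchard \cite{Bla} for certain fibre bundles, and to C.~Li \cite{LiC} in general. Elliptic fibrations with singular fibres were studied by Nakayama \cite{Nak}. The behaviour of Kähler classes in smooth families of Kähler manifolds was determined by Demailly and Păun \cite{DP}; see also \cite{LiM}.

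Proposition \ref{prop:disc} is a relative counterpart of the weak transcendental Morse inequalities of Xiao \cite{Xia} and Popovici \cite{Pop}, whose proofs use compactness of \(X\). Its proof borrows the use of the diagonal from \cite{DP}, and is modelled on arithmetic height inequalities such as Yuan's \cite{Yua}. The gluing in Lemma \ref{lem:glue} follows ideas of \cite{DP,CT15}.

\section{Preliminaries}

\subsection{Kähler classes and currents}\label{sec:kahler}

We put \(dd^c=\frac{i}{2\pi}\partial\bar\partial\), omit Tate twists on cohomology classes, and write \(X_y=f^{-1}(y)\). The letter \(\theta\) denotes a smooth closed real \((1,1)\)-form, and a current in \(\theta\) is one of the form \(\theta+dd^c\psi\). Only the Bott--Chern class of \(\theta\) will matter, so we can add to it the class \([D]\) of an \(\R\)-divisor.

We call \(\theta\) \emph{Kähler over \(y\)} if \(\theta+dd^cu>0\) near \(X_y\) for some smooth \(u\). We use the following theorem of Collins and Tosatti \cite[Theorem 1.1]{CT16}.

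\begin{theorem}\label{thm:numerical}
Let \(\beta\) be a Kähler form near \(X_y\). Then \(\theta\) is Kähler over \(y\) if and only if \(\int_V\theta^k\wedge\beta^{\dim V-k}>0\) for every irreducible subvariety \(V\subset X_y\) and all \(1\le k\le\dim V\).
\end{theorem}

We call \(\theta\) \emph{nef over \(y\)} if the weak inequalities hold, or equivalently if \(\theta+\delta\beta\) is Kähler over \(y\) for all \(\delta>0\). Both properties depend only on the de Rham class of \(\theta\). They do not change if \(X\) is replaced by a submanifold containing \(X_y\).

A class \(l\in H^2(X,\R)\) is \emph{locally of type \((1,1)\)} if, locally over \(Y\), it is represented by such a \(\theta\). This means that its image in \(H^0(Y,R^2f_*\OO_X)\) is zero. A \emph{relative Kähler class} is a class that is locally of type \((1,1)\) and Kähler over every point.

A \emph{Kähler current} is a closed \((1,1)\)-current that dominates a hermitian form. We need two forms of Demailly's regularization theorem \cite{Dem92,Dem94}. Both are proved by local constructions, and apply on relatively compact subsets of a Kähler manifold \((X,\beta)\).
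\begin{enumerate}
\item[(R1)] A Kähler current \(\theta+dd^c\psi\) can be replaced by one with potential \(\frac1m\log|\ia|^2+O(1)\), where the coherent ideal \(\ia\) is trivial wherever \(\psi\) is locally bounded. If \(\mu\) is a principalization of \(\ia\), then \(\mu^*\theta-[D]\) contains a Kähler form for some effective \(\R\)-divisor \(D\) with simple normal crossings lying over \(V(\ia)\).
\item[(R2)] For compact sets \(L'\subset L\) there is \(A>0\) with the following property. If \(\theta+dd^c\psi\ge c\beta\) near \(L\), and the Lelong numbers of \(\psi\) on \(L'\) are less than \(c/A\), then near \(L\) there is a Kähler current in \(\theta\) that is smooth near \(L'\).
\end{enumerate}
Principalizations are always compositions of blowups with smooth centres over \(V(\ia)\). We allow centres of codimension one, so \(D\) is a combination of exceptional divisors of these blowups.

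\subsection{Complex Hodge modules}

We follow the conventions of \cite{SS,Vil}. Recall that polarizable Hodge modules of a given weight form a semisimple category, that they decompose by strict support, and that those with strict support \(V\) correspond to generically defined polarizable variations of Hodge structure (VHS) on \(V\). Polarizations correspond as well.

\begin{theorem}[\cite{Vil,Moc}]\label{thm:known}
If \(f\) has a relative Kähler class \(l\), then the decomposition theorem holds along \(f\) for every polarizable \(M\), and \(l^k\colon f_*^{-k}M\to f_*^kM(k)\) is an isomorphism for \(k\ge0\).
\end{theorem}

For a locally Kähler morphism this applies locally on the base. For the constant sheaf the splitting is defined over \(\R\), by \cite{Del}. We will also use the following consequence.

\begin{lemma}\label{lem:type}
Let \(g\colon X\to Y\) be proper, surjective, locally Kähler, and a submersion outside a normal crossings divisor \(S\subset Y\). If \(l\in H^2(X,\R)\) has type \((1,1)\) on all fibres over \(Y-S\), then \(l\) is locally of type \((1,1)\).
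\end{lemma}

\begin{proof}
The sheaves \(R^ig_*\omega_X\) are locally free \cite{Tak}; see also \cite[Section 4]{Vil}. By relative duality, \(R^2g_*\OO_X\) is locally free. The section defined by \(l\) vanishes on \(Y-S\), so it is zero.
\end{proof}

\subsection{Global polarizations}

A flat section of a VHS that has type \((p,p)\) on a non-empty open set has this type on its whole connected domain, by the identity theorem. The flat sections of type \((p,p)\) therefore form a local system.

\begin{lemma}\label{lem:pol}
Let \(\mathbb{V}\) be a locally polarizable VHS on a connected manifold.
\begin{enumerate}
\item If \(\mathbb{V}\) has a filtration by sub-VHS with polarizable quotients, and the filtration splits on the underlying local system, then \(\mathbb{V}\) is polarizable.
\item If \(\mathbb{V}\) is polarizable on every relatively compact open subset, then it is polarizable. The same holds for being isomorphic to a given VHS.
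\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it suffices to treat an extension \(0\to\mathbb{A}\to\mathbb{V}\to\mathbb{B}\to0\) with a flat splitting \(s\). The flat sections of type \((0,0)\) form a local subsystem of \(\operatorname{Hom}(\mathbb{B},\mathbb{A})\) on which the polarization is definite. Let \(\Pi\) be the flat orthogonal projection onto it. Local polarizations of \(\mathbb{V}\) give local splittings \(s_i\) as VHS. Since \(\Pi\) fixes \(s_i-s_j\), the splittings \(s_i+\Pi(s-s_i)\) glue. So \(\mathbb{V}\cong\mathbb{A}\oplus\mathbb{B}\) as VHS.

For (2), exhaust the manifold by connected relatively compact open sets. On each one, consider the space of flat hermitian pairings for which the Hodge decomposition is orthogonal. These finite-dimensional spaces decrease, so they stabilize. A polarization on a large member of the exhaustion thus extends to a global pairing. This pairing is non-degenerate on each Hodge bundle, so it has the right signs everywhere. For isomorphisms, use the spaces of morphisms instead.
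\end{proof}

\section{Relative Kähler classes}

In this section we prove Theorem \ref{thm:class}. In the first two subsections, \(Y\) is a Stein manifold, \(X\) is a connected Kähler manifold, and \(f\) is proper.

We call \(\theta\) \emph{pseudoeffective}, resp.\ \emph{big}, if it contains a positive current, resp.\ a Kähler current, on every relatively compact open subset of \(X\). For \(y\in f(X)\), we call \(\theta\) \emph{big at \(y\)} if these Kähler currents can be chosen with potential bounded near \(X_y\). To prove any of these properties, we may replace \(Y\) by a large relatively compact Stein open subset, and \(X\) by the component of its preimage that contains a given compact set. We do so without comment. In particular, sequences of blowups are finite and their results are Kähler.

\subsection{An inequality for discs}

\begin{proposition}\label{prop:disc}
Let \(\alpha\) be a Kähler form and \(\beta\) a closed semipositive \((1,1)\)-form on \(X\). If \(\alpha\ge\beta\) on a neighbourhood of a regular fibre \(F\), then \(\alpha-\beta/(2n+4)\) is pseudoeffective.
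\end{proposition}

\begin{proof}
Put \(\theta=\alpha-\beta/(2n+4)\). Fix \(x_0\in F\) and a connected relatively compact open set \(X_1\ni x_0\).

\step{1}{Reduction to discs}
Let \(\Delta\) be the unit disc. Consider the maps \(\gamma\) to \(X_1\) that are holomorphic near \(\overline\Delta\) and satisfy \(\gamma(0)=x_0\). Magnússon's form of Poletsky's theorem \cite[Theorem 1.1]{Mag} applies to differences of closed positive \((1,1)\)-currents. It says in particular that if \(X_1\) carries no \(\theta\)-plurisubharmonic function \(\le0\), then
\[
\inf_\gamma\int_\Delta(-\log|\zeta|^2)\,\gamma^*\theta=-\infty .
\]
So we must bound these integrals from below. All constants \(C\) and \(O(1)\) below are independent of \(\gamma\).

Choose a compact neighbourhood \(V\subset Z^0\) of \(p(x_0)\) over which \(\alpha\ge\beta\). As \(Z\) is Stein, the Cauchy estimates give \(r\in(0,1/2)\), independent of \(\gamma\), such that \(\bar\gamma=p\circ\gamma\) maps \(\{|\zeta|\le2r\}\) into \(V\). Fix a smooth superharmonic function \(G\le-\log|\zeta|^2\), with equality for \(|\zeta|\ge r\). Then \(\sigma=-dd^cG\) is a probability measure on \(\{|\zeta|\le r\}\). Put \(T(\alpha)=\int_\Delta G\,\gamma^*\alpha\), and likewise for \(\beta\). Since \(\theta\ge0\) over \(V\), it suffices to prove
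\begin{equation}\label{eq:height}
T(\beta)\le(2n+4)\,T(\alpha)+C .
\end{equation}
Call \(\zeta\) regular if \(\bar\gamma(\zeta)\in Z^0\). Only finitely many points of \(\overline\Delta\) are not regular, and after shrinking the disc slightly, none lies on \(\partial\Delta\).

On the part of \(Z^0\) near \(p(\overline{X_1})\) there is a smooth function \(v\), bounded above, with
\[
dd^cv\ge p_*(\alpha^{n+1}+\alpha^n\wedge\beta).
\]
Indeed, take a projective resolution \(\widetilde Z\to Z\) that is an isomorphism over \(Z^0\). Pushing forward from a modification of \(X\) extends the right side to a closed positive current on \(\widetilde Z\). Write it as \(\eta+dd^cv_1\), with \(\eta\) smooth and \(v_1\) quasi-plurisubharmonic. As \(Z\) is Stein and some effective exceptional divisor is anti-ample, \(\widetilde Z\) has a Kähler form that equals \(dd^cv_2\) on \(Z^0\), with \(v_2\) bounded above. Take \(v=v_1+Cv_2\).

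The function \(v\circ\bar\gamma\) extends subharmonically to \(\Delta\), and Jensen's formula gives
\begin{equation}\label{eq:base}
0\le\int_\Delta G\,\bar\gamma^*p_*(\alpha^{n+1}+\alpha^n\wedge\beta)\le\sup v-\inf_Vv .
\end{equation}
If \(n=0\), this proves \eqref{eq:height}. Assume from now on that \(n\ge1\).

\step{2}{Intersection numbers}
Let \(B\) be the blowup of \(X\times X\) along the diagonal. Choose a metric on the line bundle of the exceptional divisor \(E\), and let \(q\) be the logarithm of the squared norm of its canonical section. Then \(dd^cq=[E]+e\), with \(e\) smooth. Put \(X_2=p^{-1}(p(\overline{X_1}))\). We can arrange that over \(X_2\times X_2\) we have \(q\le0\) and \(\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha+\epsilon_0e>0\) for some \(\epsilon_0>0\).

For regular \(\zeta\), the map \(x\mapsto(\gamma(\zeta),x)\) embeds the blowup of \(p^{-1}(\bar\gamma(\zeta))\) at \(\gamma(\zeta)\) into \(B\). Take the closure of this family over a neighbourhood of \(\overline\Delta\), and resolve its singularities without changing the regular fibres. We get a manifold \(W\), with a map to \(B\) and a proper map \(\pi\) to that neighbourhood. Keep the names \(E,q,e,G,\sigma\) for the pullbacks to \(W\). Let \(a,b\) be the pullbacks of \(\mathrm{pr}_2^*\alpha,\mathrm{pr}_2^*\beta\), and let \(\tau=\pi^*\gamma^*\alpha\). Thus
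\begin{equation}\label{eq:positive}
a+\tau+\epsilon_0e\ge0 .
\end{equation}
For a form \(\Omega\) of top degree, write \(\langle\Omega\rangle=\int_{\pi^{-1}(\Delta)}G\,\Omega\).

Let \(R\) be a monomial of degree \(n\) in \(a,b,e\) with at most \(n-1\) factors \(e\). On a regular fibre, the density of \(qR\) with respect to \(\alpha^n\) is \(O((1+|\log s|)s^{2-2n})\), where \(s\) is the distance to \(\gamma(\zeta)\) in \(X\). All regular fibres of \(p\) have the same volume. By Lelong's monotonicity formula, their intersections with balls of radius \(s\) have volume \(O(s^{2n})\). Hence \(\pi_*(qR)=O(1)\), and Jensen's formula gives
\[
\langle eR\rangle=\int_\Delta G\,dd^c\pi_*(qR)-\int_{E\cap\pi^{-1}(\Delta)}G\,R=O(1)-\int_{E\cap\pi^{-1}(\Delta)}G\,R .
\]
On \(E\), the forms \(a\) and \(b\) are the pullbacks of \(\gamma^*\alpha\) and \(\gamma^*\beta\) from the disc. Over the regular points, \(E\) is a reduced \(\mathbb{P}^{n-1}\)-bundle on whose fibres \(e\) is the hyperplane class. Together with \eqref{eq:base}, this shows that \(\langle e^ka^{n+1-k}\rangle\) and \(\langle e^ka^{n-k}b\rangle\) are \(O(1)\) for \(0\le k<n\), and that
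\[
\langle e^na\rangle=-T(\alpha)+O(1),\qquad\langle e^nb\rangle=-T(\beta)+O(1).
\]
By \eqref{eq:positive}, \(\langle(a+\tau+\epsilon_0e)^{n+1}\rangle\ge0\). The terms involving \(\tau\) add up to a fixed multiple of \(T(\alpha)\), so \(\langle e^{n+1}\rangle\ge-C_1(T(\alpha)+1)\) with \(C_1>0\) independent of \(\gamma\). Fix \(\epsilon=\min(\epsilon_0/2,1/C_1)\) and put \(\vartheta=a+\epsilon e\). Then
\begin{equation}\label{eq:numbers}
\langle\vartheta^{n+1}\rangle\ge-(n+2)\epsilon^nT(\alpha)-C,\qquad\langle\vartheta^nb\rangle\le-\epsilon^nT(\beta)+C .
\end{equation}

\step{3}{Comparison of the two numbers}
By \eqref{eq:positive}, \(\vartheta+\tau\ge a/2\). The manifold \(\pi^{-1}(\overline\Delta)\) has smooth boundary. Let \(\varphi\) be the regularized upper envelope of the \(\vartheta\)-plurisubharmonic functions on its interior that have boundary values \(\le0\). It is bounded below by the potential of \(\gamma^*\alpha\) on \(\Delta\) with boundary values zero. It is bounded above by the solution of the linear Dirichlet problem \(\operatorname{tr}(\vartheta+dd^cu)=0\), with boundary values zero, for any hermitian metric. So \(\varphi\) is bounded and tends to \(0\) at the boundary. By Bedford--Taylor theory \cite{BT}, \(\omega=\vartheta+dd^c\varphi\ge0\) satisfies \(\omega^{n+1}=0\).

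We claim that \(\varphi\le C_2\) on the support of \(\sigma\), with \(C_2\) independent of \(\gamma\). The function \(\varphi+\epsilon q\) is \(a\)-plurisubharmonic. So \(\pi_*((\varphi+\epsilon q)a^n)+v\circ\bar\gamma\) is subharmonic on the set of regular points. It is bounded above, and its boundary values are at most \(\sup v\), so it is at most \(\sup v\). Therefore \(\pi_*(\varphi a^n)\le C\) for \(|\zeta|<2r\). The fibres over these points belong to a fixed compact family of Kähler manifolds, the blowups at one point of the fibres of \(p\) over \(V\). On such a family, the supremum of a \(\vartheta\)-plurisubharmonic function exceeds its mean by a bounded amount. This proves the claim.

Now put
\[
R=\sum_{j=0}^n\omega^j\vartheta^{n-j},\qquad R'=\sum_{j=0}^{n-1}\omega^j\vartheta^{n-1-j}b,
\]
so that \(dd^c\varphi\wedge R=-\vartheta^{n+1}\) and \(dd^c\varphi\wedge R'\ge-\vartheta^nb\). Integrate both against a smoothing \(G_\delta\) of \(\max(G-\delta,0)\). We have \(dd^cG_\delta=\sigma_\delta-\sigma\), where \(\sigma_\delta\) is a probability measure near \(\partial\Delta\). The measures \(\sigma_\delta\wedge R\) and \(\sigma_\delta\wedge R'\) are positive, as \(\vartheta\) is semipositive on fibres, and their masses are fixed intersection numbers on a fibre. Since \(\varphi\to0\) at the boundary, letting \(\delta\to0\) gives
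\[
\int\varphi\,\sigma\wedge R=\langle\vartheta^{n+1}\rangle,\qquad\int\varphi\,\sigma\wedge R'\le\langle\vartheta^nb\rangle .
\]
On the support of \(\sigma\) we have \(b\le a\le2(\vartheta+\tau)\), and \(\sigma\wedge\tau=0\). Hence \(0\le\sigma\wedge R'\le2\,\sigma\wedge R\). Integrating \(C_2-\varphi\ge0\) against these measures, we obtain
\[
\langle\vartheta^nb\rangle\ge2\langle\vartheta^{n+1}\rangle-C .
\]
Combined with \eqref{eq:numbers}, this is \eqref{eq:height}.
\end{proof}

\subsection{The case of a Stein base}

Fix \(y\in f(X)\), and call a divisor or the centre of a blowup \emph{remote} if it does not meet the fibre over \(y\). Adding a remote \(\R\)-divisor does not affect bigness at \(y\). This is clear for effective divisors. For a remote prime divisor \(D\), choose \(t\in\OO(Y)\) vanishing on \(f(D)\) with \(t(y)\ne0\); then \(-D\) is linearly equivalent to the effective remote divisor \(\operatorname{div}(t\circ f)-D\). It follows that bigness at \(y\) is also unaffected by blowups with smooth remote centres.

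\begin{lemma}\label{lem:glue}
Let \(E\subset X\) be a smooth connected divisor meeting \(X_y\), and let \(s>0\). If \(\theta\) and \((\theta+s[E])|_E\) are big at \(y\), then so is \(\theta+s[E]\).
\end{lemma}

\begin{proof}
Apply (R1) on \(E\), blow up the same remote centres in \(X\), and replace \(E\) by its strict transform. The exceptional divisors on \(E\) are restrictions of remote divisors on \(X\). After changing \(\theta\) by a remote divisor, we may thus assume that a form \(\theta'\) representing \(\theta+s[E]\) restricts to a Kähler class on \(E\). Extend the potential, and add a large multiple of the squared distance to \(E\). This gives a Kähler form \(\theta'+dd^cu\) near a closed tubular neighbourhood \(N\) of \(E\).

By (R1) applied to \(\theta\), there is a Kähler current \(\theta'+dd^c\psi\) such that, away from \(E\), we have \(\psi=\frac1m\log|\ia|^2+O(1)\) locally, where \(V(\ia)\) does not meet \(X_y\). By the Nullstellensatz there is \(t\in\OO(Y)\) with \(t(y)\ne0\) and \(t\circ f\in\ia\). For large \(C\), the function \(u'=u+\frac1m\log|t\circ f|^2-C\) is at most \(\psi\) near \(\partial N\). The function equal to \(\max(\psi,u')\) on \(N\) and to \(\psi\) elsewhere is then the potential of a Kähler current, and it is bounded near \(X_y\).
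\end{proof}

\begin{theorem}\label{thm:stein}
If \(\theta\) is Kähler over \(y\in f(X)\), then \(\theta\) is big at \(y\).
\end{theorem}

\begin{proof}
We use induction on \(\dim X\), the case of a point being trivial. Fix a Kähler form \(\beta\) on \(X\).

\step{1}{The case where \(\theta\) is big}
Choose \(c>0\) such that \(\theta-c\beta\) is still big and Kähler over \(y\). By (R1) there is a modification \(\mu\colon X'\to X\) on which \(\mu^*(\theta-c\beta)\) is cohomologous to \(\alpha+[D]\), with \(\alpha\) a Kähler form and \(D=\sum d_iD_i\) effective with simple normal crossings.

Fix \(s<1\). The segment from \(\alpha\) to \(\alpha+s[D]\) consists of classes that are Kähler over \(y\), and this is an open condition. So we can pass from \(\alpha\) to \(\alpha+s[D]\) in finitely many steps, each adding a positive multiple of one \([D_i]\), through classes that are Kähler over \(y\). Each step preserves bigness at \(y\). Either \(D_i\) is remote, or the induction hypothesis applies on \(D_i\) and we use Lemma \ref{lem:glue}. Thus \(\alpha+s[D]\) is big at \(y\).

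Add \((1-s)[D]\), push forward, and add \(c\beta\). This gives a current \(\ge c\beta\) in \(\theta\) whose Lelong numbers on \(X_y\) are \(O(1-s)\). For \(s\) close to \(1\), (R2) shows that \(\theta\) is big at \(y\).

\step{2}{Bigness}
The set of points over which \(\theta\) is Kähler is open, so it contains a point \(y_0\) such that \(X_{y_0}\) contains a regular fibre. Choose \(\lambda>0\) such that \(\theta-\lambda\beta\) is Kähler over \(y_0\). Put \(\theta_\delta=\theta+\delta\beta\), which is big for large \(\delta\).

Suppose \(\theta_\delta\) is big for some \(\delta\ge0\). By Step 1 it is big at \(y_0\). By (R1) there are a modification \(\mu\) and an effective divisor \(D\), both trivial near \(X_{y_0}\), and a Kähler form \(\alpha\) in \(\mu^*\theta_\delta-[D]\). Near \(X_{y_0}\) we have \(\alpha+dd^cu\ge\lambda\beta\) for some smooth \(u\). Let \(\chi\) be the pullback of a cutoff function on \(Y\) with small support, equal to \(1\) near \(y_0\). The form \(\alpha+dd^c(\chi u)\) is positive on the kernel of \(d(f\circ\mu)\). So it becomes Kähler after adding \(dd^c\) of a large multiple of a strictly plurisubharmonic function on \(Y\). We may therefore assume that \(\alpha\ge\lambda\mu^*\beta\) near \(X_{y_0}\).

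By Proposition \ref{prop:disc}, \(\alpha-\lambda\mu^*\beta/(2n+4)\) is pseudoeffective. Adding \([D]\) and pushing forward, we see that \(\theta_{\delta'}\) is big for all \(\delta'>\delta-\lambda/(2n+4)\). The gain does not depend on \(\delta\), so after finitely many repetitions \(\theta\) is big. Now apply Step 1.
\end{proof}

\begin{corollary}\label{cor:analytic}
Let \(f\colon X\to Y\) be any proper locally Kähler morphism of manifolds, and let \(l\) be locally of type \((1,1)\). The set \(\Sigma\) of points over which \(l\) is not Kähler is a closed analytic subset. If \(f^{-1}(\Sigma)\) is nowhere dense, then locally over \(Y\) there is a Kähler current in \(l\) with potential \(\frac1m\log|\ia|^2+O(1)\), where \(V(\ia)\) lies over \(\Sigma\).
\end{corollary}

\begin{proof}
Work over a ball, on one component of its preimage. If \(\Sigma\) is the whole image of this component, it is analytic. Otherwise, Theorem \ref{thm:stein} and (R1) show that over a smaller ball, \(\Sigma\) is the intersection of the analytic sets \(f(V(\ia))\), taken over all Kähler currents with singularities as in (R1). Finitely many of them suffice over a still smaller ball. Take the maximum of their potentials and apply (R1).
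\end{proof}

\subsection{Gluing the local ideals}

We return to the situation of Theorem \ref{thm:class}. Corollary \ref{cor:analytic} gives its first assertion. Fix an integer \(m>0\). Near a given fibre, let \(\theta\) represent \(l\), and let \(\beta\) be a Kähler form.

\begin{definition}
A coherent ideal \(\ia\) with nowhere dense zero set is \emph{admissible at \(y\)} if there is \(c>0\) such that, for every \(\delta>0\), some function \(\psi\) near \(X_y\) satisfies
\[
\theta+dd^c\psi\ge c\beta,\qquad\Bigl(\frac1m+\delta\Bigr)\log|\ia|^2-O(1)\le\psi\le\frac1m\log|\ia|^2+O(1).
\]
\end{definition}

Sums of admissible ideals are admissible, by taking maxima of potentials. Admissibility also passes to submanifolds with no component in \(V(\ia)\).

\begin{lemma}\label{lem:admissible}
Let \(\mu\) be a principalization of \(\ia\), with \(\ia\cdot\OO=\OO(-D)\). Let \(P\) be an effective divisor supported on \(D\) such that \(-P\) is \(\mu\)-ample. Then \(\ia\) is admissible at \(y\) if and only if \(\mu^*(\theta-c\beta)-\frac1m[D]\) is nef over \(y\) for some \(c>0\). In that case \(\mu^*l-\frac1m[D]-\delta[P]\) is Kähler over \(y\) for all small \(\delta>0\).
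\end{lemma}

\begin{proof}
If \(\ia\) is admissible, the class in question contains positive currents near the fibre with Lelong numbers \(O(\delta)\) for every \(\delta\). So it is nef over \(y\), by (R2). Conversely, \(\frac c2\mu^*\beta-\delta[P]\) is Kähler over \(y\) for small \(\delta\). Adding it to the nef class shows that \(\mu^*(\theta-\frac c2\beta)-\frac1m[D]-\delta[P]\) is Kähler over \(y\). This gives the last assertion, and pushing forward gives the required potentials.
\end{proof}

In particular, admissibility depends only on \(l\) and \(m\). Let \(S\) be the union of the components of \(\Sigma\) of maximal dimension \(d\). Below, ``almost every'' refers to Lebesgue measure.

\begin{lemma}\label{lem:maximal}
Every point of \(S\) has a neighbourhood \(U\) such that, for sufficiently divisible \(m\), there is a coherent ideal \(\ia_U\) on \(f^{-1}(U)\), with zero set over \(S\), that has the following properties.
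\begin{enumerate}
\item It is admissible at almost every point of \(S\cap U\).
\item Let \(U'\subset U\) be open, and let \(\ib\) be a coherent ideal on \(f^{-1}(U')\), with zero set over \(S\), that is admissible at almost every point of \(S\cap U'\). Then \(\ib\subset\ia_U\) away from the preimage of an analytic set of dimension less than \(d\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(U\) and a submersion \(U\to Q\) onto a \(d\)-dimensional polydisc that is finite and surjective on \(S\cap U\). For \(t\in Q\), let \(X^t\) be the fibre of \(f^{-1}(U)\to Q\), viewed as a germ along the compact set \(X^t\cap f^{-1}(S)\). It is smooth for general \(t\). Call an ideal on \(X^t\) admissible if its zero set lies over \(S\) and it is admissible at each of the finitely many points of \(S\) above \(t\).

Take the ideal of Corollary \ref{cor:analytic}, raise it to a power to match \(m\), and add \(\mathscr I_S^k\OO_X\) with \(k\) large. The last operation does not change it near general points of \(S\). So for general \(t\) there is an admissible ideal on \(X^t\) that contains \(\mathscr I_S^k\OO_{X^t}\). Since admissible ideals are closed under sums, the ascending chain condition gives a largest admissible ideal \(\ia_t\) on \(X^t\). It defines a point \(h_t\) of the relative Douady space of \(V(\mathscr I_S^k\OO_X)\to Q\). We write \(\ia_h\) for the ideal corresponding to any point \(h\) of this space.

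\step{1}{Admissibility in families}
By Fujiki's theorems \cite{Fuj79,Fuj84}, after shrinking \(Q\), this Douady space has countably many irreducible components, each proper over \(Q\). We can therefore cover it by countably many connected manifolds \(H^0\), each dense and Zariski open in an irreducible closed subvariety \(H\), with the following property. If \(H\) dominates \(Q\), then \(H^0\) is submersive over the locus where \(X^t\) is smooth and \(S\to Q\) is étale, and a principalization of the universal ideal restricts to a principalization of each \(\ia_h\), \(h\in H^0\).

Suppose \(H\) dominates \(Q\) and one point of \(H^0\) is admissible. By Lemma \ref{lem:admissible}, a certain class on the principalization is nef over the points of \(S\times_QH^0\) above it. Write this class as the limit of a sequence of classes that are Kähler over these points, and apply Corollary \ref{cor:analytic} to each of them, with base \(U\times_QH^0\). Every component of \(S\times_QH^0\) contains one of the points. Hence almost every point of \(H^0\) is admissible.

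\step{2}{The ideals \(\ia_t\) vary meromorphically}
Consider an \(H\) such that \(h_t\in H^0\) for all \(t\) in a set \(A\subset Q\) that is not a null set. By Step 1 and Fubini's theorem, for almost every \(t\), almost every point \(h\) of the fibre \(H^0_t\) satisfies \(\ia_h\subset\ia_t\). Inclusion is a closed analytic condition in proper flat families, so this holds for all \(h\in H^0_t\).

For such \(t\in A\), the family of subspaces over \(H^0_t\) contains the constant family defined by \(\ia_t\), and agrees with it at \(h_t\). By flatness and Nakayama's lemma, the two agree near \(h_t\). So \(h_t\) is isolated in its fibre, and \(H\to Q\) is generically finite.

If its degree were greater than one, the relation \(\ia_h\subset\ia_{h'}\) would hold on a non-diagonal component of \(H\times_QH\) that dominates \(Q\). This component surjects onto the first factor. Then each of the finitely many ideals in a general fibre would be strictly contained in another one, which is impossible. So \(H\to Q\) is bimeromorphic.

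If \(H'\) is a second such variety, then its ideals are contained in those of \(H\) for almost every \(t\in A\), hence for general \(t\). By symmetry, \(H=H'\). Thus \(h_t\in H\) for almost every \(t\in Q\). Let \(\ia_U\) be the ideal of the image of the universal subspace under the proper map \(f^{-1}(U)\times_QH\to f^{-1}(U)\). It is coherent, and it restricts to \(\ia_t\) for almost every \(t\).

\step{3}{The two properties}
A principalization of \(\ia_U\) restricts to one of \(\ia_t\) for almost every \(t\), and both have the same fibres over the points of \(S\) above \(t\). So (1) follows from Lemma \ref{lem:admissible}. For (2), admissibility on \(X^t\) is a separate condition at each point of \(S\) above \(t\). Hence \(\ib\,\OO_{X^t}\subset\ia_t\) over \(U'\) for almost every \(t\). By generic flatness of \(\OO_X/(\ia_U+\ib)\) and Nakayama's lemma, the support of \((\ia_U+\ib)/\ia_U\) misses almost every \(X^t\). Its image under \(f\) is therefore an analytic set of dimension less than \(d\).
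\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Work over a relatively compact open set slightly larger than the given one. Cover \(S\) by finitely many sets \(U\) as in Lemma \ref{lem:maximal}, and use a common \(m\). Saturate each \(\ia_U\) along those associated subvarieties of \(\OO_X/\ia_U\) whose image in \(Y\) has dimension less than \(d\). By property (2), the saturated ideals agree on overlaps. They glue to a coherent ideal \(\ia\), with zero set over \(S\), that is admissible at almost every point of \(S\).

Let \(\mu,D,P\) be as in Lemma \ref{lem:admissible}. For small \(\delta\), the class \(l'=\mu^*l-\frac1m[D]-\delta[P]\) is Kähler over at least one point of each of the finitely many relevant components of \(S\). It is still Kähler outside \(\Sigma\). The morphism \(f\circ\mu\) is locally Kähler, and by Corollary \ref{cor:analytic}, the set over which \(l'\) is not Kähler has dimension less than \(d\). We conclude by induction on \(d\).
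\end{proof}

\section{The decomposition theorem}

We now prove Theorem \ref{thm:main}. In the first two subsections we assume \(n\ge1\).

\subsection{Invariant Kähler classes}

Let \(\N\subset R^2p_*\R|_{Z^0}\) be the local system of flat sections of type \((1,1)\).

\begin{lemma}\label{lem:average}
If a regular fibre has a monodromy-invariant Kähler class, then the monodromy group of \(\N\) is bounded. If this group is bounded, then \(\N\) has a global section \(h\) that is Kähler on the fibres over a dense open subset of \(Z^0\).
\end{lemma}

\begin{proof}
Let \(\kappa\) be an invariant Kähler class on \(F\). The first assertion is trivial for \(n=1\). For \(n\ge2\), the monodromy preserves the quadratic form
\[
x\longmapsto2\Bigl(\int_Fx\kappa^{n-1}\Bigr)^2\Big/\int_F\kappa^n-\int_Fx^2\kappa^{n-2}.
\]
By the Hodge index theorem, this form is positive definite on \(H^{1,1}(F,\R)\), hence on the stalk of \(\N\).

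A section of \(\N\) over a ball \(U\subset Z^0\) is a class of type \((1,1)\) on \(p^{-1}(U)\). By Corollary \ref{cor:analytic}, if it is Kähler on one fibre, then it is Kähler over a dense open subset of \(U\). The sections with this property therefore form an open convex cone that is preserved by parallel transport. The cone is not empty, since \(f\) is locally Kähler. Being the interior of its closure, it is preserved by the compact closure of the monodromy group. Average one of its elements over this compact group.
\end{proof}

\subsection{Lifting to the total space}\label{sec:lift}

Assume condition (2), and let \(h\) be given by Lemma \ref{lem:average}. Let \(Z_1\subset Z\) be a connected relatively compact open subset, and \(X_1=p^{-1}(Z_1)\). By flattening \cite{Hir} and resolution of singularities, there are smooth projective modifications \(Z'\to Z_1\) and \(X'\to X_1\), a morphism \(g\colon X'\to Z'\) lifting \(p\), and a divisor \(S\subset Z'\) such that
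\begin{itemize}
\item \(S\) and \(g^{-1}(S)\) have simple normal crossings,
\item over \(Z'-S\), the morphism \(g\) is the restriction of \(p\) over an open subset of \(Z^0\), and
\item the strict transform of each prime divisor of \(X_1\) has image of codimension at most one in \(Z'\).
\end{itemize}
The morphism \(g\) is locally Kähler and has connected fibres.

\begin{lemma}\label{lem:lift}
There is a class in \(H^2(X',\R)\) that induces \(h\) over \(Z'-S\).
\end{lemma}

\begin{proof}
We may delete from \(Z'\) an analytic subset of \(S\) of codimension at least two in \(Z'\). Indeed, what remains of \(X'\) contains the complement in \(X_1\) of an analytic set of codimension at least two. A class of degree two extends across such a set, and we then pull it back to \(X'\).

So assume that \(S\) is smooth and that all strata of \(g^{-1}(S)\) are submersive over \(S\). Let \(j\) be the inclusion of \(Z'-S\), and write \(R^k=R^kg_*\R\). The sheaves \(R^k|_S\) are local systems. By Theorem \ref{thm:known}, locally on \(Z'\) we have
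\begin{equation}\label{eq:local}
\mathbf{R}g_*\R\simeq\bigoplus_kR^k[-k],\qquad R^k\cong j_*j^*R^k\oplus\mathscr K^k,
\end{equation}
where \(\mathscr K^k\) is supported on \(S\). The sections of \(\mathscr K^k\) come from cohomology with supports in \(g^{-1}(S)\). Hence \(\mathscr K^1=0\), and \(\mathscr K^2\) is locally spanned by the classes of the components \(E_i\) of \(g^{-1}(S)\).

\step{1}{\(h\) extends to a global section \(\tilde h\) of \(R^2\)}
Fix \(z\in S\), and let \(N\subset R^2_z\) be the preimage of \((j_*\N)_z\). By Lemma \ref{lem:type}, its elements have type \((1,1)\) near \(g^{-1}(z)\). The group \(\Gamma=\pi_1(S,z)\) acts on \(N\), and its action on \(N/\mathscr K^2_z=(j_*\N)_z\) is bounded. We claim that its action on \(N\) is bounded.

The local Kähler classes form a non-empty open subset of \(N\), so it suffices to show that the orbit of each such class \(\beta\) is bounded. If it is not, there is a non-zero limit
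\[
D=\lim_k\gamma_k\beta/\|\gamma_k\beta\|\in\mathscr K^2_z,\qquad\gamma_k\in\Gamma .
\]
Apply Corollary \ref{cor:analytic} along a chain of polydiscs that covers a loop representing \(\gamma_k\). It shows that \(\gamma_k\beta\) is Kähler over some points of \(S\) arbitrarily close to \(z\). Let \(E_{i,z}\) be the fibre of \(E_i\) over \(z\). Intersection numbers on these fibres are locally constant along \(S\), so \(\int_{E_{i,z}}(\gamma_k\beta)\beta^{n-1}>0\). Therefore \(\int_{E_{i,z}}D\beta^{n-1}\ge0\) for all \(i\).

Since \(g^*S\) is principal near the fibre, we can write \(D=\sum d_i[E_i]\) with \(\max d_i=0\). As \(D\ne0\) and the fibre is connected, some \(E_{i,z}\) with \(d_i=0\) meets a component with negative coefficient. Then \(\int_{E_{i,z}}D\beta^{n-1}<0\), a contradiction. This proves the claim.

The lifts of \(h\) form a \(\Gamma\)-invariant affine subspace of \(N\). By averaging, it contains a fixed point. Doing this on each component of \(S\) gives \(\tilde h\).

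\step{2}{\(\tilde h\) survives in the Leray spectral sequence}
Since \([F]\ne0\), there is \(\xi\in H^{2n}(X',\R)\) with \(\int_F\xi=\int_Fh^n>0\). Let \(\bar\xi\) be the induced section of \(R^{2n}\). The difference \(\tilde h^n-\bar\xi\) is supported on \(S\), so it is a morphism \(\R_S\to R^{2n}\). The differential \(d_2\) is induced by a connecting morphism \(R^{2n}\to R^{2n-1}[2]\), which vanishes locally by \eqref{eq:local}.

Put \(\mathscr F=j_*j^*R^{2n-1}\). The composite \(\R_S\to\mathscr F[2]\) is an element of \(H^2_S(Z',\mathscr F)\) that vanishes locally. Since \(\mathscr H^0_S(\mathscr F)=\mathscr H^1_S(\mathscr F)=0\), it is zero. As \(d_2\bar\xi=0\), it follows that
\[
d_2(\tilde h^n)=n\,\tilde h^{n-1}d_2\tilde h
\]
has image zero in \(H^2(Z',\mathscr F)\). By the hard Lefschetz theorem on a fibre where \(h\) is Kähler, \(h^{n-1}\colon R^1=j_*j^*R^1\to\mathscr F\) is an isomorphism. Hence \(d_2\tilde h=0\).

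Finally, \(g^*\) is injective on cohomology, because \(g_*(\xi\cup g^*x)=(\int_F\xi)\,x\). So all differentials into the bottom row vanish, and \(d_3\tilde h=0\).
\end{proof}

\subsection{Behaviour under composition}

\begin{lemma}\label{lem:compose}
Let \(X'\xrightarrow{g}X\xrightarrow{f}Y\) be proper morphisms of manifolds such that \(f\) and \(f\circ g\) are locally Kähler. Consider property \textup{(3)} of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If \(f\) and \(g\) have this property, so does \(f\circ g\).
\item[(ii)] If \(g\) is projective and surjective, and \(f\circ g\) has this property, so does \(f\).
\end{enumerate}
\end{lemma}

\begin{proof}
Strictness, purity and local polarizability follow from Theorem \ref{thm:known}, so only global polarizability and the splitting are at issue. In both cases the decomposition theorem holds along \(g\). Hence, for polarizable \(M'\) on \(X'\), the Leray spectral sequence degenerates. It gives a filtration of \((f\circ g)^k_*M'\) with quotients \(f_*^{k-i}g_*^iM'\), and this filtration splits on perverse sheaves.

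In (i), the splitting of the complex is clear. Polarizability follows from Lemma \ref{lem:pol}(1), applied to the generic VHS on each strict support.

In (ii), let \(M\) have strict support \(V\). Choose an irreducible subvariety \(V'\subset X'\) that maps onto \(V\), with relative dimension \(r\). Let \(M'\) be the Hodge module with strict support \(V'\) that extends the pullback of the VHS of \(M\). Generically on \(V\), the module \(g_*^{-r}M'\) is this VHS tensored with the permutation local system of the components of the fibres. So \(M\) is a direct summand of \(g_*^{-r}M'\). Then \(f_*^kM\) is a subquotient of a polarizable module, and \(\mathbf{R}f_*K\) is a direct summand of a split complex. Both properties follow.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)\(\Rightarrow\)(2). The restriction of a global class \(l\) is invariant, and \(\int_Fl^n>0\).

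(2)\(\Rightarrow\)(5). If \(n=0\), flattening \(p\) gives (5) with \(X'=Z'\). Otherwise, take \(Z_1\) to contain the preimage of \(\overline{Y_1}\), and let \(g\colon X'\to Z'\) be as in Section \ref{sec:lift}. The class of Lemma \ref{lem:lift} is locally of type \((1,1)\) over \(Z'\) by Lemma \ref{lem:type}, and it is Kähler over some point. Apply Theorem \ref{thm:class} to \(g\). Over \(Y_1\), the morphism from \(Z'\) is projective, being a projective modification followed by a finite map.

(5)\(\Rightarrow\)(3). By Theorem \ref{thm:known} and Lemma \ref{lem:compose}, (3) holds over every relatively compact open subset of \(Y\). Polarizability on \(Y\) follows from Lemma \ref{lem:pol}(2). For the splitting, put \(L=\mathbf{R}f_*K\), and exhaust \(Y\) by relatively compact subanalytic open sets. On each of them, the morphisms \({}^p\mathscr H^kL[-k]\to L\) that induce the identity on \({}^p\mathscr H^k\) form a non-empty affine space of finite dimension. Such an inverse system has a non-empty limit. By the Milnor exact sequence, every compatible system of morphisms comes from a morphism on \(Y\). So \(L\) splits.

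(3)\(\Rightarrow\)(4) is trivial.

(4)\(\Rightarrow\)(1). We may assume \(n\ge1\). The VHS \(R^2p_*\C\) is polarizable over a dense Zariski open subset of \(Z^0\). Its polarization is definite on \(\N\), so the monodromy of \(\N\) is bounded. Let \(h\) be as in Lemma \ref{lem:average}. Up to shift, the intersection complex of the generic local system \(R^2f_*\C\) is a direct summand of \(\mathbf{R}f_*\C\), and \(h\) is a global section of its lowest cohomology sheaf. So \(h\) lifts to \(H^2(X,\C)\). Take the real part of the lift.

It remains to prove \(f_*^{-k}M\cong f_*^kM(k)\). By Lemma \ref{lem:pol}(2) we may work over relatively compact open sets. We may assume that \(M\) has strict support \(V\), and we use induction on \(\dim V\). By Lemma \ref{lem:compose}(i), the morphism to \(Y\) from a projective resolution of \(V\) satisfies (3), hence (5). So there is a projective resolution \(\mu\colon V'\to V\) with \(f\circ\mu=\nu\circ g\) as in (5).

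Let \(M'\) extend the VHS of \(M\) to \(V'\). By Theorem \ref{thm:known} for \(g\) and \(\nu\), the modules \((f\circ\mu)_*^kM'\cong\bigoplus_i\nu_*^{k-i}g_*^iM'\) have the asserted symmetry. On the other hand,
\[
(f\circ\mu)_*^kM'\cong f_*^kM\oplus\bigoplus_if_*^{k-i}N^i,
\]
where \(N^i\) is the part of \(\mu_*^iM'\) with support smaller than \(V\), and \(N^{-i}\cong N^i(i)\). By induction the last sum has the symmetry too. We cancel it using semisimplicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chern}]
The normal bundle of \(F\) is trivial, so the Chern classes of \(F\) are restrictions of those of \(X\). Hence \([F]\ne0\). Lemma \ref{lem:average} provides an invariant Kähler class on some regular fibre, so condition (2) holds.
\end{proof}

\section{Examples}

\begin{example}\label{ex:hironaka}
The modification in Theorem \ref{thm:class} is needed, as Hironaka's classical construction shows. Let \(A\) be a compact Kähler surface. Let \(C_1,C_2\) be sections of \(A\times\Delta\to\Delta\) that meet only over two points \(y_1,y_2\), with distinct tangents. Over \(\Delta-\{y_2\}\), blow up \(C_1\) and then \(C_2\). Over \(\Delta-\{y_1\}\), use the opposite order. The pieces glue to a locally Kähler morphism that satisfies (1).

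Let \(e_1,e_2\) be the classes of the exceptional curves in a general fibre. The fibres over \(y_1\) and \(y_2\) contain curves of classes \(e_1-e_2\) and \(e_2-e_1\). No class is positive on both, so there is no relative Kähler class.
\end{example}

\begin{example}
Neither half of condition (2) implies the other. The elliptic fibration of a Hopf surface over \(\mathbb{P}^1\) has trivial monodromy, and its fibre is homologous to zero. In the other direction, let \(A\) be the square of an elliptic curve, with the automorphism \(\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\). The suspension \((A\times\C)/\mathbb{Z}\to\C/\mathbb{Z}\) has a section, so its fibre is not homologous to zero. But the monodromy fixes no Kähler class, since it preserves no flat metric on \(A\).
\end{example}

\begin{example}\label{ex:twistor}
The local hypothesis cannot be dropped from Theorem \ref{thm:main}, even if all fibres are smooth and Kähler. The twistor family of a K3 surface over \(\mathbb{P}^1\) is differentiably a product, so it satisfies (1) and (2). Its period map is not constant, while every polarizable VHS on \(\mathbb{P}^1\) is constant. So (4) fails.
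\end{example}

\end{document}
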